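\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dlog}{d\!\log}

\begin{document}
\title{Mixed jets and a square-root error term in Vojta's inequality over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
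We prove a quantitative form of Vojta's height inequality for curves of any genus on any smooth complex projective variety. This covers algebraic points of unbounded degree over complex function fields. Outside the solutions of one differential equation, the log canonical degree of a curve is at most $\varepsilon$ times its degree plus $O(\varepsilon^{-1}\sqrt{\log(1/\varepsilon)})$ times its logarithmic Euler characteristic. The known estimates for jet differentials give a coefficient exponential in $1/\varepsilon$. The same bound follows for GCD heights on abelian varieties, and on all varieties of nonnegative Kodaira dimension. For the remaining curves we obtain an explicit logarithmic saving, outside hypersurfaces of bounded degree.

The proof spreads the curve out to an arithmetic surface and differentiates it in both directions at once, along the curve and along a large prime. There are quadratically many such mixed derivatives of bounded order, and this produces the square root.
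\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}
This article concerns the size of the error terms in Vojta's height inequality over function fields. We state the results first, for curves on a complex variety. Earlier work is described in \S\ref{s11}, and the translation into heights is given in \S\ref{s12}.

Let $X$ be a smooth connected complex projective variety of dimension $n\geq1$. Let $D$ be a reduced simple normal crossing divisor, possibly empty, and let $A$ be a very ample line bundle. A \emph{curve} on $(X,D)$ is a nonconstant morphism $f\colon C\to X$ from a smooth connected projective curve with $f(C)\not\subseteq D$. Put
$$
\deg f=\deg f^{*}A,\qquad \chi(f)=\max\{0,\ 2g(C)-2+\#f^{-1}(D)\}.
$$
A \emph{differential equation} on $X$ is a nonzero regular function $Q$ on the scheme of jets, of some order, of a dense open subset $U\subseteq X$. The curve $f$ \emph{solves} it if $Q$ vanishes on the jet of $f\circ\phi$ for every germ $\phi\colon(\CC,0)\to C$ with $f(\phi(0))\in U$. In particular, curves that miss $U$ count as solutions.

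\begin{theorem}[Vojta's inequality with nearly linear coefficient]\label{main}
There is a constant $c=c(X,D,A)$ with the following property. For every integer $k\geq2$ there is a differential equation on $X$ such that every curve $f$ which does not solve it satisfies
$$
\deg f^{*}(K_{X}+D)\leq c\,\frac{\sqrt{\log k}}{k}\,\deg f+nk\,\chi(f).
$$
\end{theorem}

No positivity of $K_X+D$ is assumed, and the genus is arbitrary. The best choice of $k$ bounds the canonical degree, up to a logarithm, by the geometric mean of $\deg f$ and $\chi(f)$.

\begin{corollary}[Square-root bound]\label{root}
There is a constant $c=c(X,D,A)$ such that, for every $0<\eta\leq1/16$, all curves with $\chi(f)\leq\eta\deg f$ satisfy
$$
\deg f^{*}(K_{X}+D)\leq c\,\eta^{1/2}\bigl(\log(1/\eta)\bigr)^{1/4}\deg f,
$$
except for the solutions of one differential equation depending on $\eta$.
\end{corollary}

Gao \cite{Gao} proved the GCD inequality for rational points on abelian varieties over function fields. The next corollary treats algebraic points of all degrees on a larger class of varieties, at the price of a larger exceptional set.

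\begin{corollary}[GCD inequality for algebraic points]\label{gcd}
Let $K$ be the function field of a complex curve. Let $V$ be a smooth projective geometrically integral variety over $K$ with a nonzero pluricanonical form, for instance an abelian variety or a K3 surface. Let $Y\subseteq V$ be a closed subscheme of codimension at least $2$, and let $L$ be ample. There is a constant $c$ such that, for every $0<\varepsilon<1/2$,
$$
h_{Y}(x)\leq\varepsilon h_{L}(x)+\frac{c\sqrt{\log(1/\varepsilon)}}{\varepsilon}\,d(x)+O_{\varepsilon}(1)
$$
for all $x\in V(\overline K)$ outside the solutions of one differential equation.
\end{corollary}

For the solutions of the differential equation we have a weaker, but explicit, bound.

\begin{theorem}[Logarithmic saving]\label{log}
There is a constant $c=c(X,D,A)$ such that, for every integer $k\geq2$, every curve $f$ which lies in no member of $|jA|$ with $1\leq j\leq\exp\exp(ck)$ satisfies
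$$
\deg f^{*}(K_{X}+D)\leq\frac{c\,\deg f+2nk\,\chi(f)}{\log k}.
$$
\end{theorem}

\begin{corollary}\label{surface}
Let $n=2$. There is a constant $c=c(X,D,A)$ such that every curve $f$ which is birational onto its image, and for which
$\Xi=\min\{\log\log\deg f,\ \deg f/(\chi(f)+1)\}$ is at least $2$, satisfies
$\deg f^{*}(K_{X}+D)\leq c\deg f/\log\Xi$.
\end{corollary}

These results fall short of Vojta's general conjecture. The coefficient in Theorem \ref{main} still grows as $\varepsilon\to0$, and we cannot replace the differential equation by a Zariski closed set. The new statement is Theorem \ref{main}. Theorem \ref{log} should be regarded as an explicit version of the recent qualitative results recalled below.

\subsection{The discriminant term in Vojta's conjecture}\label{s11}
Let $V$ be a smooth projective variety over $K$. Without a boundary divisor, Vojta's general conjecture \cite[Conjecture 5.2.6]{Voj} predicts that
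\begin{equation}\label{vojta}
h_{K_{V}}(x)\leq\varepsilon h_{L}(x)+\lambda\, d(x)+O(1)
\end{equation}
for all algebraic points outside a proper closed subset, with $\lambda=\dim V$. For curves this is the theorem of McQuillan and Yamanoi \cite{Gas,Yam}, and Liu, Zhang and Zhang \cite{LZZ} have made the dependence on $\varepsilon$ explicit. In higher dimension, Autissier, Chambert-Loir and Gasbarri \cite{ACG} used Shimura curves to show that, in unbounded degree, $\lambda$ cannot be smaller than the dimension. As far as we know, no coefficient $\lambda$ independent of $\varepsilon$ has been obtained for arbitrary $V$. So one asks how slowly $\lambda$ may grow as $\varepsilon\to0$.

A group structure helps. Corvaja and Zannier \cite[Corollary 2.3]{CZ} bounded the GCD of $u-1$ and $v-1$, for multiplicatively independent $S$-units of degree at most $h$, by $O(h^{2/3}\chi^{1/3})$. This corresponds to $\lambda$ of order $\varepsilon^{-2}$. For abelian varieties and their finite covers, Xie, Yuan and Gao used linear entire curves; see \cite{Xie,Gao}.

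On an arbitrary variety the classical tool is the algebra of jet differentials. Demailly's estimate \cite{Dem}, proved algebraically by Cadorel \cite{Cad}, gains a factor $\log k$ from jets of order $k$. It gives \eqref{vojta} with $\lambda=e^{c/\varepsilon}$, outside the solutions of a differential equation. Very recently OpenAI \cite[\S14]{OAI} removed the differential equation by using Witt jets, which go back to Greenberg \cite{Gre} and Buium \cite{Bui}. Peng \cite{Peng} has also proved Vojta's inequality over function fields, with truncated counting function, for points of bounded degree.

We know the preprints \cite{OAI,Peng} only through the accounts in \cite{GHX1,GHX2,LZZ}, and we do not know what dependence on $\varepsilon$ they yield. No proof below relies on them. But the idea of applying Demailly's concentration argument to Witt jets, so that only a hypersurface of bounded degree remains as an exception, is due to \cite{OAI}. Our contribution is to use ordinary jets and Witt jets together. Each kind alone gives a coefficient exponential in $1/\varepsilon$, while the combination gives a nearly linear one.

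\subsection{Height functions and reformulation of the results}\label{s12}
\noindent\textbf{Convention.} Tensor products of line bundles are written additively. The letters $c,c_{0},c_1$ denote constants depending only on $(X,D,A)$ and on auxiliary choices made once and for all.\medskip

Let $K=\CC(B)$, and let $X\to B$ be a smooth projective model of $V$; here $X$ is smooth, but the morphism need not be. A point $x\in V(\overline K)$ gives a curve $f_{x}\colon C\to X$, where $C$ has function field $K(x)$. Extend $L$ and $Y$ to $X$ and put
$$
h_{L}(x)=\frac{\deg f_{x}^{*}L}{[K(x):K]},\qquad
h_{Y}(x)=\frac{\operatorname{length}f_{x}^{-1}(Y)}{[K(x):K]},\qquad
d(x)=\frac{\max\{0,2g(C)-2\}}{[K(x):K]}.
$$
We say that $x$ solves a differential equation if $f_{x}$ does. As the open set $U$ may be shrunk, this notion does not depend on the model. Dividing Theorem \ref{main}, for $D=\emptyset$, by $[K(x):K]$ gives \eqref{vojta} with $\lambda=O(\varepsilon^{-1}\sqrt{\log(1/\varepsilon)})$ outside the solutions of one differential equation.

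\subsection{Ideas of the proof}\label{s13}
Both theorems are cases of one proposition. A \emph{staircase} is a finite subset $\Sigma\subseteq\mathbb N^{2}$, with at least two elements, which contains $\beta$ whenever it contains some $\alpha\geq\beta$ in the product order. For $\alpha=(a,b)$ put $|\alpha|=a+b$. We write $I=\Sigma\setminus\{0\}$ and
$$
k=\max_{\alpha\in\Sigma}|\alpha|,\qquad r=\max_{(a,b)\in\Sigma}a,\qquad
\rho_{1}=\sum_{\alpha\in I}\frac1{|\alpha|},\qquad
\rho_{2}=\Bigl(\sum_{\alpha\in I}\frac1{|\alpha|^{2}}\Bigr)^{1/2},\qquad
\omega=n\,\#I+1.
$$
Note that $1\leq\rho_{2}\leq\rho_{1}<\omega$. Fix a finite morphism $\pi\colon X\to\mathbb P^{n}$ with $\pi^{*}\CO(1)=A$, and let $x_{1},\dots,x_{n}$ be the affine coordinates.

\begin{proposition}\label{key}
There are a dense open subset $U_{0}\subseteq X\setminus D$, on which $(x_{1},\dots,x_{n})$ is regular and \'etale, and a constant $c$ with the following property. For every staircase $\Sigma$ there is a number $\delta$ with $\log\log\delta\leq ck\log(r+2)$ such that every curve $f$ meeting $U_{0}$ satisfies one of the following.
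\begin{enumerate}
\item[\rm(1)] A nonzero polynomial of degree at most $\delta$ in the Taylor coefficients of order at most $r$ of $x_{1},\dots,x_{n}$ vanishes on all germs $f\circ\phi$ centred in $U_0$.
\item[\rm(2)] $\displaystyle\deg f^{*}(K_{X}+D)\leq c\,\frac{\rho_{2}}{\rho_{1}}\deg f+\frac{\omega}{\rho_{1}}\,\chi(f)$.
\end{enumerate}
\end{proposition}

The row $\{(a,0):a\leq k\}$ corresponds to ordinary jets and the column $\{(0,b):b\leq k\}$ to Witt jets. For both, $\rho_{2}/\rho_{1}$ is of order $1/\log k$. For the triangle $\{|\alpha|\leq k\}$ it is of order $\sqrt{\log k}/k$. The proof takes place over the Witt vectors of a field of large characteristic $p$, and has three steps.\medskip

\noindent\textbf{Step 1: Mixed jet differentials.} We expand a point of $X$ in powers of a formal parameter $s$ and of $p$. The coefficient of $s^{a}p^{b}$ behaves like a tangent vector and has weight $a+b$. In a typical monomial in these coefficients, the $n$ cotangent directions occur equally often, up to a relative error $\rho_{2}/\rho_{1}$. This produces a global polynomial $\sigma$ in the coefficients, with values in a negative multiple of $K_{X}+D-O(\rho_2/\rho_1)A$.\medskip

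\noindent\textbf{Step 2: Restriction to the curve.} The first nonzero Taylor term of $\sigma$ along the mixed jets of $f$ is a section of a vector bundle on $C$. Its existence gives (2), with a further error proportional to the multiplicity of $\sigma$ along these jets.\medskip

\noindent\textbf{Step 3: The multiplicity.} The carry in the addition of Witt vectors lets us eliminate the coefficients with $b\geq1$, one level at a time, as in Roth's lemma \cite{Roth}. If the multiplicity is large, what remains is an ordinary differential equation whose degree does not depend on $p$. This is case (1).\medskip

Mixed jets are defined in \S\ref{s2}, where Step 2 is also carried out. Steps 1 and 3 occupy \S\ref{s3}. The proposition and the main theorems are proved in \S\ref{s4}.

\section{Mixed jets}\label{s2}
In \S\ref{s2} and \S\ref{s3}, $\kappa$ is an algebraically closed field of characteristic $p>0$ and $W=W(\kappa)$. We fix a staircase $\Sigma$. For $\alpha=(a,b)$ we put $q_{\alpha}=p^{b}$.

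\subsection{Witt vectors and digits}
For a $\kappa$-algebra $R$, let $\Lambda(R)$ be the quotient of $W(R)[s]$ by the sum of the subgroups $V^{b}W(R)s^{a}$ with $(a,b)\notin\Sigma$. This sum is an ideal, so $\Lambda(R)$ is a $W$-algebra. Write $\langle y\rangle_{\alpha}=V^{b}[y]s^{a}$, where $[y]$ is the Teichm\"uller lift. Every element of $\Lambda(R)$ is uniquely a sum $\sum_{\alpha\in\Sigma}\langle y_{\alpha}\rangle_{\alpha}$. We call the $y_{\alpha}$ its \emph{digits}. The standard formulas for Witt vectors in characteristic $p$ \cite[Chapter 0, \S1]{Ill} give the following.
\begin{enumerate}
\item[(a)] We have $\langle y\rangle_{\alpha}\langle y'\rangle_{\alpha'}=\langle y^{q_{\alpha'}}y'^{\,q_{\alpha}}\rangle_{\alpha+\alpha'}$, which is zero if $\alpha+\alpha'\notin\Sigma$. Hence the kernel $\fn$ of $\Lambda(R)\to R$ satisfies $\fn^{k+1}=0$.
\item[(b)] The digit $(a,b)$ of a sum is a polynomial in the digits $(a,b')$, $b'\leq b$, of the summands. It is homogeneous of degree $p^{b}$ when a digit $(a,b')$ is given degree $p^{b'}$.
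\item[(c)] In the quotient of $\Lambda(R)$ belonging to the set $\{\beta:\beta\leq\alpha\}$, the elements $\langle y\rangle_{\alpha}$ form an ideal, of square zero if $\alpha\neq0$. Adding $\langle y\rangle_{\alpha}$ to an element adds $y$ to its digit $\alpha$. An element with zeroth digit $u$ acts on this ideal by $y\mapsto u^{q_{\alpha}}y$.
\end{enumerate}

\begin{lemma}\label{digits}
Let $\dg\colon R\to\mathbb R\cup\{-\infty\}$ satisfy $\dg(y+y')\leq\max\{\dg y,\dg y'\}$ and $\dg(yy')\leq\dg y+\dg y'$, with $\dg0=-\infty$ and $\dg\leq0$ on $\kappa$. Fix $\ell\in\{0,1\}$. Let $\Lambda_{\lambda}$ be the set of elements whose digits satisfy
$\dg y_{\alpha}\leq q_{\alpha}(\lambda+\ell|\alpha|)$ for all $\alpha$.
Then $\Lambda_{\lambda}$ is an additive group, $\Lambda_{\lambda}\Lambda_{\lambda'}\subseteq\Lambda_{\lambda+\lambda'}$, and $\Lambda_{0}$ contains the image of $W$.
\end{lemma}
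\begin{proof}
The last assertion is clear. Closure under sums follows from (b), since $\lambda+\ell|\alpha|$ is nondecreasing in $b$. Products are then handled term by term by (a), and negatives are products with $-1\in W$.
\end{proof}

\subsection{Mixed jet differentials}
Let $\mathcal X$ be a smooth projective $W$-scheme of relative dimension $n$ with integral special fibre $X_{\kappa}$. Let $\mathcal D$ be a relative simple normal crossing divisor, and let $\Omega$ be the logarithmic cotangent bundle of the special fibre.

A \emph{chart} is an affine open set $U$ with functions $t_{1},\dots,t_{n}$ defining an \'etale map to $\mathbb A^{n}_{W}$, such that $\mathcal D\cap U=\operatorname{div}(t_{1}\cdots t_{n})$. The forms $\dlog t_{i}$ are a basis of $\Omega$ on $U_\kappa$. A \emph{monomial} on $U$ is a function $h=u\prod t_{i}^{e_{i}}$ with $u$ a unit and $e_{i}\geq0$. Charts cover $X_\kappa$, and the coordinates of one chart are locally monomials in any other.

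A \emph{mixed jet} of $U$ over $R$ consists of a point $\bar\gamma\in U_{\kappa}(R)$, its centre, and of elements $\epsilon_{1},\dots,\epsilon_{n}\in1+\fn\subseteq\Lambda(R)$. By \'etaleness, $\bar\gamma$ has a unique lift $\gamma\in U(\Lambda(R))$ with
$$
t_{i}(\gamma)=[t_{i}(\bar\gamma)]\,\epsilon_{i}.
$$
We denote the jet by $\gamma$ as well. For a monomial $h$ we put
$\epsilon(h)=u(\gamma)[u(\bar\gamma)]^{-1}\prod\epsilon_{i}^{e_{i}}$.

The universal jet is defined over $\CO(U_{\kappa})[v]$, where $v_{i,\alpha}$, $\alpha\in I$, are the digits of $\epsilon_{i}$. Give $v_{i,\alpha}$ the \emph{weight} $q_{\alpha}|\alpha|$. Away from $\mathcal D$ a jet is just a $\Lambda(R)$-point, and $\epsilon(h)=h(\gamma)/[h(\bar\gamma)]$. By density, $\epsilon(h)$ therefore depends only on $h$, and its formation is compatible with changes of chart.

\begin{lemma}\label{change}
Let $h$ be a monomial, with $\dlog h=\sum J_{i}\,\dlog t_{i}$. For the universal jet, the digit $\alpha\in I$ of $\epsilon(h)$ has weight at most $q_{\alpha}|\alpha|$. It equals
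$$
\sum_{i}J_{i}^{\,q_{\alpha}}v_{i,\alpha}+(\text{a polynomial in the }v_{j,\beta}\text{ with }\beta<\alpha).
$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{digits} to the weight, with $\ell=1$. The subring $\Lambda_{0}$ contains the $t_{i}(\gamma)$ and surjects onto $\CO(U_{\kappa})$ with nilpotent kernel. By \'etaleness $\gamma$ is a $\Lambda_{0}$-point. Hence $\epsilon(h)\in\Lambda_{0}$, which is the bound on the weight.

For the second claim, pass to the quotient in (c). Let $\gamma'$ be the jet obtained by setting all $v_{i,\alpha}$ equal to zero; it involves only variables with $\beta<\alpha$. Then $t_{i}(\gamma)=t_{i}(\gamma')(1+\langle v_{i,\alpha}\rangle_{\alpha})$. The two points differ by a derivation with values in a square-zero ideal. So $\epsilon(h)$ changes by $\sum J_{i}\langle v_{i,\alpha}\rangle_{\alpha}$, and (c) gives the formula.
\end{proof}

By the lemma, the polynomials in $v$ of weight at most $m$ glue to a vector bundle $\CE_{m}$ on $X_{\kappa}$. We call its local sections \emph{mixed jet differentials}.

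Fix a total order on $\Sigma$ refining the product order. Let $l_{\alpha}$ denote the degree in the block of variables $v_{1,\alpha},\dots,v_{n,\alpha}$. We compare multidegrees $(l_{\alpha})$ lexicographically, starting from the largest $\alpha$. The terms with $\beta<\alpha$ in Lemma \ref{change} lower the multidegree. Thus $\CE_{m}$ has a filtration with quotients
\begin{equation}\label{graded}
\bigotimes_{\alpha=(a,b)\in I}\Sym^{l_{\alpha}}(F^{b*}\Omega),\qquad\sum_{\alpha\in I}q_{\alpha}|\alpha|\,l_{\alpha}\leq m,
\end{equation}
where $F$ is the absolute Frobenius.

\subsection{Restriction to a curve}\label{s23}
Let $\mathcal C$ be a smooth projective curve over $W$ with connected fibres of genus $g$. Let $\mathcal S$ be a union of disjoint sections. Let $f\colon\mathcal C\to\mathcal X$ be a morphism under which coordinates of charts pull back, locally, to monomials for $(\mathcal C,\mathcal S)$. Put $\chi=\max\{0,2g-2+\#\mathcal S\}$. Let $\CL$ be a line bundle on $X_{\kappa}$ and let $\sigma\in H^{0}(X_{\kappa},\CE_{m}\otimes\CL)$.

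We define the multiplicity of $\sigma$ along the jets of $f$. Choose a chart $U'$ of $\mathcal C$ mapping into a chart $U$ on which $\CL$ is trivial, such that the $f^{*}t_{i}$ are monomials. Let $\tau_{\alpha}$, $\alpha\in I$, be the digits of the universal jet of $U'$. Its image is the jet $\gamma$ of $U$ with $\epsilon_{i}=\epsilon(f^{*}t_{i})$.

Introduce variables $z_{i,\beta}$ for $\beta\in\Sigma$, give $z_{i,\beta}$ the \emph{order} $q_{\beta}$, and put
$$
R=\CO(U'_{\kappa})[[z]][\tau],\qquad\zeta_{i}=\sum_{\beta\in\Sigma}\langle z_{i,\beta}\rangle_{\beta}\in\Lambda(R).
$$
Let $\gamma_{z}$ be the deformation of $\gamma$ whose centre has coordinates $t_{i}(\bar\gamma)(1+z_{i,0})$, with $\epsilon_{i}$ replaced by $\epsilon_{i}(1+\zeta_{i})[1+z_{i,0}]^{-1}$. Thus
\begin{equation}\label{perturb}
t_{i}(\gamma_{z})=t_{i}(\gamma)(1+\zeta_{i}).
\end{equation}
Put $\Phi=\sigma(\gamma_{z})\in R$. By Lemmas \ref{digits} and \ref{change}, $\Phi$ has weight at most $m$ in the variables $\tau$. Let $\nu$ be the least order in $z$ of a term of $\Phi$.

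\begin{proposition}\label{degree}
The number $\nu$ does not depend on the charts. Suppose that it is finite, and that $A$ is a line bundle on $X_\kappa$ with $\Omega^{\vee}\otimes c_{0}A$ globally generated. Then
$$
\deg f^{*}\CL+c_{0}\,\nu\deg f^{*}A+m\chi\geq0.
$$
\end{proposition}
\begin{proof}
Compare two pairs of charts on a small open part of their overlap, and mark the second with primes. Lemma \ref{change}, applied to the curve, expresses $\tau'$ triangularly in terms of $\tau$.

On $\mathcal X$ write $t'_{i}=u_{i}\prod_j t_{j}^{e_{ij}}$ and $\dlog t'_{i}=\sum_j J_{ij}\,\dlog t_{j}$. In the second chart, $\gamma_{z}$ is obtained by substituting for $z'$ the digits of
$$
\zeta'_{i}=u_{i}(\gamma_{z})\,u_{i}(\gamma)^{-1}\prod_{j}(1+\zeta_{j})^{e_{ij}}-1.
$$
Apply Lemma \ref{digits} with $\dg=-\ord$ and $\ell=0$. Then $\Lambda_{-1}$ is an ideal containing the $\zeta_{j}$, and its square lies in $\Lambda_{-2}$. The points $\gamma_{z}$ and $\gamma$ agree modulo $\Lambda_{-1}+\fn$, and their coordinates agree modulo $\Lambda_{-1}$. By \'etaleness they agree modulo $\Lambda_{-1}$. So modulo $\Lambda_{-2}$ they differ by a derivation, and
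$$
\zeta'_{i}\equiv\sum_{j}J_{ij}(\gamma)\,\zeta_{j}\pmod{\Lambda_{-2}}.
$$
By (a), (b) and (c), this gives
$$
z'_{i,\beta}=\sum_{j}J_{ij}(\bar\gamma)^{q_{\beta}}z_{j,\beta}+P_{i,\beta}+(\text{terms of order}>q_{\beta}).
$$
Here $P_{i,\beta}$ is a polynomial in the $z_{j,\beta'}$ with $\beta'<\beta$, homogeneous of order $q_{\beta}$, whose coefficients may depend on $\tau$. Moving the centre changes the transition function of $\CL$ only by terms of positive order. All these substitutions are invertible, so $\nu$ is independent of the charts.

Now take the part of $\Phi$ of order $\nu$. In it, take the terms of largest multidegree $(\nu_{\beta})$ in the blocks $z_{\bullet,\beta}$. Among these, take the terms of largest multidegree $(l_{\alpha})$ in $\tau$. Only the diagonal parts of the substitutions affect the result. It is therefore a nonzero global section, on the special fibre $C_\kappa$, of
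$$
\Bigl(\bigotimes_{\beta=(a,b)\in\Sigma}\Sym^{\nu_{\beta}}(F^{b*}f^{*}\Omega)\Bigr)\otimes\bigl(w\,(K_{C_{\kappa}}+\mathcal S_\kappa)+f^{*}\CL\bigr),\qquad w=\sum_{\alpha\in I}q_{\alpha}l_{\alpha}.
$$
We have $\sum q_{\beta}\nu_{\beta}=\nu$ and $0\leq w\leq m$. By hypothesis $\Omega$ is a subbundle of a direct sum of copies of $c_{0}A$. So the first factor is a subbundle of a direct sum of copies of $c_{0}\nu f^{*}A$. Some projection of our section is a nonzero section of a line bundle, whose degree is then nonnegative.
\end{proof}

\section{Estimates uniform in the characteristic}\label{s3}

\subsection{Existence of mixed jet differentials}\label{s31}
We keep the notation of \S\ref{s2} and write $\det\Omega=K_{X}+D$. Suppose we are given the following data.
\begin{itemize}
\item A birational morphism $\mu\colon X'\to X_{\kappa}$ from a smooth projective variety, and a filtration of $\mu^{*}\Omega$ with line bundle quotients $L_{1},\dots,L_{n}$.
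\item A very ample line bundle $H$ on $X'$ such that all $H\pm L_{i}$ are globally generated.
\item A line bundle $A$ on $X_\kappa$ and an integer $e\geq1$ such that $e\mu^{*}A-H$ is effective.
\end{itemize}
The following is Demailly's probabilistic estimate \cite{Dem,Cad}, adapted to our weights.

\begin{proposition}\label{exist}
Put $M=\lfloor\rho_{1}m/\omega\rfloor$, $t=\lceil60n^{3}\rho_{2}m/\omega\rceil$ and $\CL=etA-M(K_{X}+D)$. Then $H^{0}(X_{\kappa},\CE_{m}\otimes\CL)\neq0$ for all large $m$.
\end{proposition}
\begin{proof}
Since $\mu_{*}\CO_{X'}=\CO_{X_\kappa}$, it is enough to find a nonzero section of
$\mathcal F=\mu^{*}\CE_{m}\otimes(tH-M\sum L_{i})$.
By \eqref{graded}, $\mathcal F$ has a filtration whose quotients are the line bundles
$$
N_{l}=tH+\sum_{i}(\lambda_{i}-M)L_{i},\qquad\lambda_{i}=\sum_{\alpha\in I}q_{\alpha}l_{i,\alpha}.
$$
There is one quotient for each $l\in\mathbb N^{n\#I}$ with $\sum q_{\alpha}|\alpha|\,l_{i,\alpha}\leq m$. Hence
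$$
h^{0}(\mathcal F)\geq\sum_{l}\bigl(h^{0}(N_{l})-h^{1}(N_{l})\bigr).
$$

Fix $l$ and put $j=\sum_{i}|\lambda_{i}-M|$, so that $j=O(m)$. Both $N_{l}+jH-tH$ and $(t+j)H-N_{l}$ are globally generated. By Fujita's vanishing theorem \cite{Fuj}, valid in every characteristic, $H^{1}(X',tH+P)=0$ for all nef $P$ once $t$ is large. In particular $H^{1}(N_{l}+jH)=0$.

Let $Y\in|H|$, and restrict $N_{l}+jH$ to the divisor $jY$. The restriction is filtered by the sheaves $(N_{l}+iH)|_{Y}$, $1\leq i\leq j$, each of which embeds in $(t+2j)H|_{Y}$. Therefore
\begin{align*}
h^{0}(N_{l})-h^{1}(N_{l})&\geq h^{0}(X',tH)-j\,h^{0}(Y,(t+2j)H)\\
&=\frac{H^{n}}{n!}\bigl(t^{n}-nj(t+2j)^{n-1}\bigr)+O(m^{n-1}),
\end{align*}
uniformly in $l$. It remains to show that the average over $l$ of the bracket, divided by $m^{n}$, has a positive limit.

As $m\to\infty$, the vectors $y_{i,\alpha}=q_{\alpha}|\alpha|\,l_{i,\alpha}/m$ become equidistributed in the simplex $\{y\geq0,\ \sum y_{i,\alpha}\leq1\}$. The limit law does not depend on $p$. We realize it as $y_{u}=E_{u}/\Gamma$. Here the $E_{u}$ are $\omega$ independent standard exponential variables, indexed by the pairs $(i,\alpha)$ and one extra index, and $\Gamma=\sum E_{u}$. The variable $\Gamma$ is independent of $y$ and has mean $\omega$.

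Fix $i$. The limit of $(\lambda_{i}-M)/m$ is
$$
Z_{i}=\sum_{\alpha\in I}\frac{y_{i,\alpha}}{|\alpha|}-\frac{\rho_{1}}{\omega}.
$$
Thus $\Gamma Z_{i}=\sum c_{u}E_{u}$, where the $c_{u}$ are obtained by subtracting the mean from a list consisting of the numbers $1/|\alpha|$ and zeros. So $\sum c_{u}=0$ and $\sum c_{u}^{2}\leq\rho_{2}^{2}$.

For $|a|\leq1/2$ we have $\mathbb E\,e^{a(E_{u}-1)}=e^{-a}/(1-a)\leq e^{a^{2}}$. Hence $T=\Gamma Z_{i}/(2\rho_{2})$ satisfies $\mathbb E\,e^{|T|}\leq2e^{1/4}<3$, and its $L^{n}$ norm is at most $(3\,n!)^{1/n}\leq3n$. By independence, $\|Z_{i}\|_{L^n}\leq6n\rho_{2}/\omega$.

So the limit $j_{0}=\sum|Z_{i}|$ of $j/m$ has $L^{n}$ norm at most $s_{0}=6n^{2}\rho_{2}/\omega$, while $t/m\to t_{0}=10ns_{0}$. By H\"older's inequality,
$$
\mathbb E\bigl[nj_{0}(t_{0}+2j_{0})^{n-1}\bigr]\leq ns_{0}(t_{0}+2s_{0})^{n-1}=\frac{t_{0}^{n}}{10}\Bigl(1+\frac1{5n}\Bigr)^{n-1}<t_{0}^{n}.\qedhere
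$$
\end{proof}

\subsection{A multiplicity estimate on Witt groups}\label{s32}
Let $G_{h}=W_{h+1}^{N}$ be the $N$-th power of the additive group of Witt vectors of length $h+1$. It has coordinates $y_{i,b}$, for $1\leq i\leq N$ and $0\leq b\leq h$. The \emph{degree} of a polynomial on $G_{h}$ is computed with $\deg y_{i,b}=p^{b}$.

Let $L$ be an algebraically closed field containing $\kappa$, and let $\gamma\in G_{h}(L)$. We define $\mult_{\gamma}P$ as the least degree of a term of the polynomial $z\mapsto P(\gamma+z)$, where $+$ is addition of Witt vectors. This is a valuation. If $P$ does not involve the variables $y_{i,h}$, it has the same multiplicity at the image of $\gamma$ in $G_{h-1}$.

\begin{proposition}\label{zero}
Let $0<\theta\leq1$ and $\delta=(9N/\theta)^{(N+2)^{h}}$, and suppose that $p>2\delta$. Let $P\in\kappa[G_{h}]$ be nonzero, with $\deg P\leq m$ and $\mult_{\gamma}P\geq\theta m$ for some real $m>0$. Then some nonzero $Q\in\kappa[y_{1,0},\dots,y_{N,0}]$ of degree at most $\delta$ vanishes at $\gamma$.
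\end{proposition}

Put $w=N(1+p+\dots+p^{h})$, so that $p^{h}\leq w\leq2Np^{h}$. We first reduce the degree by taking Frobenius roots, as in the theory of test ideals \cite{BMS}.

\begin{lemma}\label{frob}
Under the hypotheses on $P$, there is a nonzero $Q\in\kappa[G_{h}]$ with $\deg Q\leq4w/\theta$ and $\mult_{\gamma}Q\geq w$.
\end{lemma}
\begin{proof}
Choose a power $q\geq m$ of $p$, and an integer $j$ with $2w/\theta\leq jm/q\leq4w/\theta$. Write
$$
P^{j}=\sum_{\beta}y^{\beta}Q_{\beta}^{\,q},
$$
where $\beta$ runs over the exponents with all entries less than $q$. Then $Q_{\beta}\in\kappa[G_h]$, $\deg Q_{\beta}\leq jm/q$, and some $Q_{\beta}$ is nonzero.

The substitution $y=\gamma+z$ identifies $L[y]$ with $L[z]$. So we may also write $P^{j}=\sum z^{\beta}R_{\beta}^{\,q}$. Different $\beta$ contribute different monomials in $z$, and $z^{\beta}$ has degree less than $qw$. Hence
$$
\mult_{\gamma}R_{\beta}\geq\theta jm/q-w\geq w.
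$$
Expanding each $z^{\beta}$ in the basis $y^{\beta'}$ over the ring of $q$-th powers shows that every $Q_{\beta'}$ lies in the ideal generated by the $R_{\beta}$. So any nonzero $Q_{\beta'}$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
We use induction on $h$. For $h=0$ the assertion is Lemma \ref{frob}.

Let $h\geq1$, put $T=9N/\theta$, and take $Q$ from the lemma. Write $u_{i}=y_{i,h-1}$ and $v_{i}=y_{i,h}$. The degree of $Q$ in the variables $v$, in the usual sense, is at most $8N/\theta<p$. Let $\mathcal K$ be the field generated over $\kappa$ by the $y_{i,b}$ with $b<h$. The polynomials in $v$ of degree at most $8N/\theta$ form a $\mathcal K$-vector space of dimension at most $T^{N}$.

Consider the infinitesimal translation in the coordinate $u_{i}$. By the formula for the addition of Witt vectors of length two, it is the derivation
$$
\nabla_{i}=\frac{\partial}{\partial u_{i}}-u_{i}^{\,p-1}\frac{\partial}{\partial v_{i}}.
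$$
It commutes with translations and is homogeneous of degree $-p^{h-1}$. So it does not raise degrees, and it lowers $\mult_{\gamma}$ by at most $p^{h-1}$. The derivation $\nabla_{i}^{p}$ sends $v_{i}$ to $-(p-1)!=1$ and kills the other coordinates. Thus
\begin{equation}\label{curv}
\nabla_{i}^{p}=\partial/\partial v_{i}.
\end{equation}
This is the local form of the $p$-curvature of the torsor of Frobenius liftings; compare \cite{OV}.

Let $\mathcal V$ be the $\mathcal K$-span of all iterated derivatives of $Q$ by the $\nabla_{i}$. These derivations preserve $\mathcal K$. So the spans of the derivatives of order at most $j$ increase strictly with $j$ until they reach $\mathcal V$. Hence $\mathcal V$ has a basis $Q_{1},\dots,Q_{d}$, with $d\leq T^{N}$, consisting of derivatives of order less than $T^{N}$.

By \eqref{curv}, $\mathcal V$ is stable under all $\partial/\partial v_{i}$. As $Q\neq0$ has degree less than $p$ in $v$, it follows that $1\in\mathcal V$. Let $\Delta$ be a nonzero $d\times d$ minor of the matrix of coefficients of the $Q_{j}$, viewed as polynomials in $v$. By Cramer's rule, $\Delta\in\kappa[G_{h-1}]$ lies in the ideal generated by $Q_{1},\dots,Q_{d}$. Since $p>2\delta\geq2T^{N}$, we obtain
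$$
\deg\Delta\leq4T^{N}w/\theta,\qquad\mult_{\gamma}\Delta\geq w-T^{N}p^{h-1}\geq w/2.
$$
So $\Delta$ satisfies the hypotheses on $G_{h-1}$ with $\theta'=\theta/(8T^{N})$. Finally $9N/\theta'=8T^{N+1}\leq T^{N+2}$, so the induction hypothesis gives a polynomial of degree at most $T^{(N+2)^{h}}=\delta$.
\end{proof}

\section{Height inequalities}\label{s4}

\subsection{Basic reductions and a key lemma}\label{s41}
We return to $(X,D,A)$ over $\CC$ and make the following choices.

Resolve the closure of a rational section of the flag bundle of $\Omega^{1}_{X}(\log D)$. This gives $\mu\colon X'\to X$ and $L_{1},\dots,L_{n}$ as in \S\ref{s31}. Choose $H$ and $e$ as there, and choose $c_{0}$ such that $T_X(-\log D)\otimes c_{0}A$ is globally generated.

Cover $X$ by finitely many charts $U_{1},U_{2},\dots$ on which $A$ is trivial. Let $G\subseteq\mathbb P^{n}$ be a hypersurface containing the coordinate hyperplanes, the branch locus of $\pi$, the set $\pi(D)$, and all the sets $\pi(X\setminus U_{j})$. Put
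$$
E=\pi^{*}G,\qquad U_{0}=X\setminus E.
$$
Then $U_{0}$ is a chart with coordinates $x_{1},\dots,x_{n}$, and it is contained in every $U_{j}$.

All these data are defined over a finitely generated subring $R_{0}\subseteq\CC$. After localizing $R_{0}$, their properties hold in every geometric fibre. So every homomorphism $R_{0}\to W$ puts us in the setting of \S\ref{s2} and \S\ref{s31}.

Let $y_{i,\alpha}$, $\alpha\in\Sigma$, be the digits of $x_{i}(\gamma)$ for the universal jet of $U_{0}$. Thus $y_{i,0}=x_{i}$, and $y_{i,\alpha}=x_{i}^{q_{\alpha}}v_{i,\alpha}$ for $\alpha\in I$. As in \S\ref{s32}, we give $y_{i,\alpha}$ the degree $q_{\alpha}$.

\begin{lemma}\label{norm}
There is a constant $c_{1}\geq1$, independent of $\Sigma$, of $m$ and of the homomorphism $R_{0}\to W$, with the following property. For every nonzero section $\sigma$ as in Proposition \ref{exist}, there is a nonzero $P\in\kappa[y]$ of degree at most $c_{1}^{k}m$ which is divisible by $\sigma$ in $\CO(U_{0,\kappa})[v]$.
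\end{lemma}
\begin{proof}
In this proof $c$ denotes a constant with the same independence as $c_{1}$. For $h\in\CO(U_{0,\kappa})$, let $\|h\|$ be the least $j\geq0$ with $\operatorname{div}(h)+jE\geq0$, and put $\|0\|=-\infty$. Extend this to polynomials in the $y_{i,\alpha}$, $\alpha\in I$, by taking the maximum over the coefficients. We use Lemma \ref{digits} with $\dg=\|\cdot\|$ and $\ell=0$.

Write $\CO(U_{0})=R_{0}[w_{1},\dots,w_{d}]/\mathfrak a$, with $w_{i}=x_{i}$ for $i\leq n$. This algebra is \'etale over $R_{0}[w_{1},\dots,w_{n}]$. So there is a polynomial self-map $\Psi$ of $\mathbb A^{d}_{R_0}$ which fixes $w_{1},\dots,w_{n}$, is the identity modulo $\mathfrak a$, and satisfies $\Psi^{*}\mathfrak a\subseteq\mathfrak a^{2}$. The point
$$
\bigl(x_{1}(\gamma),\dots,x_{n}(\gamma),[w_{n+1}],\dots,[w_{d}]\bigr)
$$
sends $\mathfrak a$ into $\fn$, and its coordinates lie in $\Lambda_{c}$. Since $\fn^{k+1}=0$, its image under the $k$-th iterate of $\Psi$ is a point of $U_{0}$. By \'etaleness this point is $\gamma$. The iterate has degree at most $c^{k}$. Hence, for each of the finitely many coordinates $t$ of the charts $U_{j}$, which are units on $U_0$, we get
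$$
\epsilon(t)=t(\gamma)[t]^{-1}\in\Lambda_{c^{k}}.
$$

On $U_{j}$, the section $\sigma$ is a polynomial of weight at most $m$ in the digits of these elements $\epsilon(t)$, with coefficients regular on $U_{j}$. The trivializations of $\CL$ on $U_{0}$ and $U_{j}$ differ by a product of at most $cm$ units taken from a fixed finite list. So on $U_{j}$ the coefficients of $\sigma$, as a polynomial in the $y_{i,\alpha}$ with $\alpha\in I$, have poles bounded by $c^{k}mE$. The $U_{j}$ cover $X_\kappa$, so $\|\sigma\|\leq c^{k}m$. The degree of $\sigma$ in these variables is at most its weight, which is at most $m$.

Multiply $\sigma$ by the $\|\sigma\|$-th power of the affine equation of $G$. Its coefficients become sections of $\pi^{*}\CO(j)$ with $j\leq c^{k}m$. Let $P$ be the norm of this product under the finite flat map $\pi$. It is a nonzero polynomial in all the $y_{i,\alpha}$, of degree at most $(\deg\pi)(j+m)$. It is divisible by $\sigma$ by the Cayley--Hamilton theorem.
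\end{proof}

\subsection{The inequality for a general staircase}
\begin{proof}[Proof of Proposition \ref{key}]
Put
$$
N=n(r+1),\qquad\theta=\frac{\rho_{2}}{\omega c_{1}^{k}},\qquad\delta=(9N/\theta)^{(N+2)^{k}}.
$$
Then $\theta\leq1$. Since $\omega\leq n(k+1)^{2}$, we have $\log\log\delta\leq ck\log(r+2)$. Let $f$ be a curve meeting $U_{0}$ for which (1) fails.\medskip

\noindent\emph{Reduction modulo $p$.} The monomials of degree at most $\delta$ in the Taylor coefficients are linearly independent on the $r$-jets of $C$ centred in $f^{-1}(U_{0})$. Choose finitely many such jets at which the matrix of their values has nonzero determinant.

Enlarge $R_{0}$ to a finitely generated ring $R_{1}\subseteq\CC$, smooth over $\mathbb Z$, over which $C$, $f$, these jets and the points of $f^{-1}(D)$ are defined. After localizing, we may assume the following. The curve is smooth, the points of $f^{-1}(D)$ are disjoint sections, and the pullback of each component of $D$ is an integral combination of these sections. The chosen jets are centred in $f^{-1}(U_{0})$ in every fibre, and the determinant is a unit.

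For every large prime $p$ there is a homomorphism $R_{1}\to\kappa=\overline{\mathbb F}_{p}$. It lifts to $W$ by smoothness. Fix one with $p>2\delta$. We are then in the setting of \S\ref{s23}, with the same degrees and the same $\chi$ as over $\CC$. Moreover, no nonzero polynomial over $\kappa$ of degree at most $\delta$ vanishes on all ordinary $r$-jets of the reduction of $f$.\medskip

\noindent\emph{The multiplicity.} For large $m$, take $\sigma\neq0$ from Proposition \ref{exist} and $P$ from Lemma \ref{norm}. Compute the multiplicity $\nu$ of \S\ref{s23} in the chart $U=U_{0}$. View the jet $\gamma$ there as a point over an algebraic closure $L$ of $\kappa(C_\kappa)(\tau)$.

By \eqref{perturb}, we have $x_{i}(\gamma_{z})=x_{i}(\gamma)+x_{i}(\gamma)\zeta_{i}$. Multiplication by the unit $x_{i}(\gamma)$ is a homogeneous automorphism of the digits of $\zeta_{i}$. The additive group $\Lambda(L)^{n}$ is a quotient of $W_{k+1}(L)^{N}$ by truncation. Lift $x(\gamma)$ to a point $\tilde\gamma$ of the latter group. Since $\sigma$ divides $P$, we get
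$$
\nu\leq\mult_{\tilde\gamma}P.
$$

The coordinates of level zero of $\tilde\gamma$ are the Taylor coefficients of $x\circ f$ at the generic ordinary $r$-jet of $C_{\kappa}$. No nonzero polynomial over $\kappa$ of degree at most $\delta$ vanishes there. So Proposition \ref{zero}, with $h=k$, shows that
$$
\nu\leq\mult_{\tilde\gamma}P<\theta c_{1}^{k}m=\rho_{2}m/\omega.
$$

\noindent\emph{Conclusion.} Proposition \ref{degree} now gives
$$
M\deg f^{*}(K_{X}+D)\leq(et+c_{0}\nu)\deg f+m\,\chi(f).
$$
Divide by $M$ and let $m\to\infty$, with $p$ fixed. We obtain
$$
\deg f^{*}(K_{X}+D)\leq(60n^{3}e+c_{0})\,\frac{\rho_{2}}{\rho_{1}}\deg f+\frac{\omega}{\rho_{1}}\,\chi(f).\qedhere
$$
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{main}]
Take $\Sigma=\{\alpha:|\alpha|\leq k\}$. It has $j+1$ elements with $|\alpha|=j$. For $k\geq2$ we get
$$
\#I=\frac{k(k+3)}2,\qquad\rho_{1}=\sum_{j=1}^{k}\frac{j+1}{j}\geq k+\frac32,\qquad\rho_{2}^{2}=\sum_{j=1}^{k}\frac{j+1}{j^{2}}\leq\log k+3\leq6\log k.
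$$
Hence $\rho_{2}/\rho_{1}\leq\sqrt{6\log k}/k$ and $\omega/\rho_{1}\leq nk$. So case (2) of Proposition \ref{key} is the required inequality.

In case (1), the monomials of degree at most $\delta$ in $x_{i}^{(a)}$, $a\leq k$, become linearly dependent along every germ of $f$. Their Wronskian therefore vanishes along $f$. It is a nonzero differential polynomial, because distinct monomials are linearly independent over the constants. It does not depend on $f$, and it is the required differential equation on $U_{0}$.
\end{proof}

Corollary \ref{root} follows by taking $k=\lceil\eta^{-1/2}(\log(1/\eta))^{1/4}\rceil$.

\begin{proof}[Proof of Corollary \ref{gcd}]
Let $V'\to V$ be a resolution which is an isomorphism outside $Y$ and on which $Y$ pulls back to a divisor $Y'$. Every component of $Y'$ is exceptional, so it occurs in $K_{V'/V}$ with positive coefficient. As some positive multiple of $K_{V}$ is effective, we have $h_{Y}\leq c\,h_{K_{V'}}+O(1)$ outside a proper closed subset. The pullback of $L$ is big. So any fixed ample height on $V'$ is at most $c\,h_{L}+O(1)$ outside a proper closed subset.

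Apply Theorem \ref{main}, with $D=\emptyset$, to a smooth projective model of $V'$, and divide by $[K(x):K]$. Take $k$ to be a sufficiently large constant times $\varepsilon^{-1}\sqrt{\log(1/\varepsilon)}$. Finally, shrink the domain of the differential equation so that it avoids the two closed subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Take $\Sigma=\{(0,b):b\leq k\}$. Then $r=0$, $\rho_{1}\geq\log k$, $\rho_{2}^{2}<2$ and $\omega\leq2nk$. In case (1) of Proposition \ref{key}, the curve lies in a member of $|jA|$ with $j\leq\delta\leq\exp\exp(ck)$. The same is true of the curves that miss $U_{0}$, which lie in $E$. Case (2) is the required inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surface}]
If $f$ is birational onto a curve contained in a member of $|jA|$, then $\deg f\leq jA^{2}$. So, when $\Xi$ is large, Theorem \ref{log} applies with $k=\lfloor\Xi/c'\rfloor$ for a suitable constant $c'\geq1$. Since $k\chi(f)\leq\deg f$, it gives the assertion. For bounded $\Xi$ we use the trivial bound $\deg f^{*}(K_{X}+D)\leq c\deg f$.
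\end{proof}

\subsection{Complements}
We close with three remarks on where the method stops. They are explanations and not theorems.

First, suppose that $f$ solves a system of differential equations with a finite-dimensional solution space. Its mixed jets then satisfy the corresponding equations at every level $b$. Only boundedly many digits at each level remain independent, so the triangle behaves like a column. For such curves we know nothing better than Theorem \ref{log}.

Second, the coefficient $\omega/\rho_{1}$ stays bounded only if a positive proportion of the digits have bounded weight. An arithmetic surface has just two directions in which to differentiate. A coefficient independent of $\varepsilon$, as in Vojta's general conjecture, therefore seems to need a further idea.

Third, the direction $p$ exists because the curve is algebraic. The argument gives no information about transcendental entire curves, for which the Green--Griffiths--Lang conjecture has recently been proved on surfaces \cite{GHX1} and remains open in higher dimension.

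\end{document}
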